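\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{problem}{Problem}

\def\R{\mathbb{R}}

\begin{document}

\title{A Short Proof that Octants are Cover-Decomposable into Many Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Keszegh and P\'alv\"olgyi that for every $k$, a sufficiently thick covering of a set in $\R^3$ by finitely many translates of an octant splits into $k$ coverings. Earlier proofs take the case $k=2$ as given and amplify it. Ours uses one greedy sweep, which splits a thick covering directly into two thick coverings. It shows that thickness $10k^{4.17}$ suffices, also for coverings by homothets of a triangle. The best previous bound that we know of is $O(k^{5.09})$.
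\end{abstract}

\medskip

\section{Introduction}
A family of subsets of $\R^d$ is an {\em $m$-fold covering} of a set $X$ if each point of $X$ belongs to $m$ or more of its members. When $m=1$, we speak of a {\em covering}.

\medskip

\noindent {\bf Definition.} For $C\subset\R^d$, let $m_C(k)$ be the least $m$ such that, for all $X\subset\R^d$, each $m$-fold covering of $X$ by finitely many translates of $C$ can be partitioned into $k$ coverings of $X$. The set $C$ is {\em cover-decomposable} if $m_C(2)$ is finite, and {\em cover-decomposable into many coverings} if $m_C(k)$ is finite for all $k$.

\medskip

This terminology follows \cite{KP14}. Here $C$ is always an octant in $\R^3$, and we write $m(k)$ for $m_C(k)$. Our aim is a simple proof of the following.

\begin{thm}\label{mainthm}
Octants are cover-decomposable into many coverings. More precisely, for $k\ge 2$ we have
$$m(k)\le 10\cdot 18^{\lceil\log_2 k\rceil-1}<10k^{4.17}.$$
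\end{thm}

Keszegh and P\'alv\"olgyi \cite{KP14} proved this with the bound $12^{2^{k-1}+2^{k-2}-2}$. Theorem \ref{mainthm} contains their result for every $k\ge 2$, since
$$10\cdot 18^{\lceil\log_2 k\rceil-1}\le 10\cdot 18^{k-2}<12^{2k-3}\le 12^{2^{k-1}+2^{k-2}-2}.$$
As in \cite{KP12,KP14}, the bound carries over to finite coverings by homothets of a triangle, because these are the traces of the translates of an octant on a suitable plane.

The proof is in Section \ref{secmain}. Before it, we recall the earlier work; the survey \cite{survey} gives the wider background. Answering a question of Cardinal, Keszegh and P\'alv\"olgyi \cite{KP12} showed that $m(2)\le 12$, and later \cite{KP15} that $5\le m(2)\le 9$. Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU14} replaced the doubly exponential bound of \cite{KP14} by a polynomial one, which is $O(k^{5.09})$ when combined with $m(2)\le 9$.

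All these papers work with points instead of octants, and so do we. The dual form of Theorem \ref{mainthm} reads as follows.

\begin{thm}\label{dualthm}
For $k\ge 2$, every finite set in $\R^3$ has a $k$-coloring in which no color is missing from any translate of a given octant that contains at least $10\cdot 18^{\lceil\log_2 k\rceil-1}$ of the points.
\end{thm}

The proofs in \cite{KP14} and \cite{CKMU14} both have three parts. The first is the two-color theorem of \cite{KP12}, used as a black box. The second is a covering argument, showing that a large octant has many points of the color class that is about to be split. This works only if no point dominates another in all three coordinates. The third part removes that restriction, by a further recursion in \cite{KP14} and by a layer-by-layer recoloring in \cite{CKMU14}. We replace all three parts by one statement, whose proof is shorter than that of the two-color theorem in \cite{KP12} alone.

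\begin{thm}\label{halfthm}
For every positive integer $n$, every finite set in $\R^3$ has a two-coloring in which any translate of a given octant with more than $9n$ of the points has at least $n/2$ points of each color.
\end{thm}

No earlier result is used, but several ideas are borrowed. Sweeping along the $z$-axis, and recording constraints to be satisfied only at the end, come from \cite{KP12}. For $n=1$ our three ways of creating a constraint are close to Steps (a)--(c) there, and Claim \ref{escape} extends an observation made there. Doubling the number of colors in each round is as in \cite{CKMU13,CKMU14}. Our coloring rule is the standard greedy majority coloring of an acyclic digraph, see \cite{majority}. What is new is to let a constraint involve $n$ other points instead of one, and the count in Claim \ref{count}, which needs neither the staircase of \cite{KP12} nor its invariants.

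\section{Proof of Theorem 1}\label{secmain}

\subsection{Definitions and Notations}
From now on, the {\em octant} with apex $(a,b,c)$ is $(-\infty,a]\times(-\infty,b]\times(-\infty,c]$. After an affine transformation, the covering to be decomposed consists of sets $p+[0,\infty)^3$, where $p$ runs through a finite set $P$. Such a set covers a point $v$ exactly when $p$ lies in the octant with apex $v$. Hence $m(k)$ is the least $m$ for which every finite $P$ has a $k$-coloring with all colors present in each octant that contains at least $m$ points of $P$. In particular, Theorems \ref{mainthm} and \ref{dualthm} are equivalent.

A subset of $P$ that is cut out by an octant is also cut out by an octant with no point of $P$ on its boundary. So it does not matter whether octants are open or closed, and a small perturbation of $P$ destroys none of these subsets. We may therefore assume that no two points of $P$ agree in any coordinate. (This also takes care of repeated translates.)

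We view the points of $P$ as arriving in the $xy$-plane one by one, the point $p$ appearing at position $(p_x,p_y)$ at time $p_z$. The words {\em left} and {\em right} refer to the $x$-coordinate, {\em low} and {\em high} to the $y$-coordinate. If $p_x<q_x$ and $p_y<q_y$, then $p$ is {\em SW} of $q$, and $q$ is {\em NE} of $p$. The {\em wedge} with apex $(a,b)$ is $(-\infty,a]\times(-\infty,b]$. Thus the octant with apex $(a,b,c)$ contains those points that have arrived in this wedge by time $c$.

\subsection{The Proof}
Theorem \ref{dualthm} follows at once from Theorem \ref{halfthm}. Indeed, apply the latter with $n=2m(k)-1$. An octant with at least $9n+1=18m(k)-8$ points then has at least $m(k)$ points in each of the two classes. Coloring the classes separately, with disjoint sets of $k$ colors, gives
$$m(2k)\le 18m(k)-8.$$
Since $m(1)=1$, we get $m(2^j)\le 10\cdot 18^{j-1}$ for $j\ge 1$. For other values of $k$ we merge some colors.

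It remains to prove Theorem \ref{halfthm}. We will give some points $p$ a {\em support} $S(p)$, a set of $n$ other points, and then color $p$ against the majority of $S(p)$.

\medskip

\noindent{\bf The supports.}
Call a point {\em heavy} if at least $n$ points that arrive before it are SW of it, and let any $n$ of these be its support. Heavy points take no part in the following algorithm. Every other point is {\em free} from its arrival until it receives a support, and {\em tied} from then on. After each arrival we repeat the two steps below until neither is possible.

\begin{itemize}
\item[(A)] If some free point has at least $n$ free points SW of it, take the rightmost such point, and let $n$ of the free points SW of it be its support.

\item[(B)] If (A) is not possible, look for a wedge $W$ with more than $3n$ free points and fewer than $2n$ tied points. Let $L$ consist of the $n$ leftmost, and $D$ of the $n$ lowest free points of $W$ (these sets may overlap). Among the remaining free points of $W$, let $p$ be the highest and $q$ the rightmost. Set $S(p)=L$ and $S(q)=D$.
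\end{itemize}

In (B) there are at least $n+1$ remaining points. So $p\ne q$, as otherwise $p$ would have $n$ free points SW of it and (A) would be possible. Hence $p$ is higher than $q$ and to the left of it.

\medskip

\noindent{\bf The coloring.}
When the algorithm has ended, color the free points red. Then go through the tied points in the reverse of the order in which they were tied, and finally through the heavy points in order of arrival. When we reach a point, its support is already colored, since the support of a tied point was still free just after that point was tied. Color the point blue if more than half of its support is red, and red otherwise.

\medskip

The correctness of this coloring rests on two observations and a count.

\begin{claim}\label{escape}
In a step (B), any wedge $V\not\subseteq W$ that contains $p$ or $q$ contains $\{p\}\cup L$ or $\{q\}\cup D$.
\end{claim}
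\begin{proof}
If the apex of $V$ is higher than that of $W$, then $V$ contains every point of $W$ that is not to the right of $p$, and so it contains $\{p\}\cup L$. Otherwise the apex of $V$ is to the right of that of $W$. Then $V$ contains every point of $W$ that is not higher than $q$, and so it contains $\{q\}\cup D$.
\end{proof}

\begin{claim}\label{few}
A free point always has fewer than $n$ tied points SW of it.
\end{claim}
\begin{proof}
Suppose that a step ties a point $u$ while some free point $s$ is NE of $u$. In (A), this contradicts the choice of $u$ as the rightmost candidate. In (B), if $s\in W$, then $s\notin L\cup D$, which contradicts the choice of $u$ as the highest or rightmost remaining point. If $s\notin W$, then by Claim \ref{escape} the wedge with apex $s$ contains $L$ or $D$, so (A) was possible, again a contradiction.

Thus all tied points SW of a free point $s$ were tied before $s$ arrived. As $s$ is not heavy, there are fewer than $n$ of them.
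\end{proof}

\begin{claim}\label{count}
An octant with more than $9n$ points contains at least $n/2$ points together with their supports.
\end{claim}
\begin{proof}
Let $O$ be the octant with apex $(a,b,c)$, and $V$ the wedge with apex $(a,b)$. Call a point of $O$ {\em good} if it has a support and this support lies in $O$. Suppose that there are $g\le (n-1)/2$ good points. We show that $O$ has at most $9n$ points. Stop the algorithm once all arrivals up to time $c$ have been processed. The points of $O$ are now the points present in $V$, and since no step is possible,
\begin{equation}\label{stop}
\mbox{a wedge with fewer than $2n$ tied points has at most $3n$ free points.}
\end{equation}

First we count the heavy and the tied points of $O$. The heavy ones are good. Each step so far that tied a point of $O$ tied a good point, unless it was a step (B) with $V\subseteq W$. This is clear for (A), and is Claim \ref{escape} for (B). If there was a step (B) with $V\subseteq W$, consider the last one. Just before it $V$ had fewer than $2n$ tied points, so just after it $V$ had at most $2n+1$. As every step ties at most two points, $O$ has at most $2n+1+2g\le 3n$ points that are heavy or tied.

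It remains to show that $V$ has at most $6n$ free points. By (\ref{stop}) we may assume that it has at least $2n$ tied points. Let $u$ be the $2n$-th of these from the left. The points of $V$ to the left of $u$ are cut out by a wedge with $2n-1$ tied points, so at most $3n$ of them are free. If $V$ has free points to the right of $u$, let $s$ be the highest one. They all lie in the wedge with apex $(a,s_y)$. This wedge has at most $3n-2n=n$ tied points to the right of $u$. Its other tied points are SW of $s$, so by Claim \ref{few} there are fewer than $n$ of them. By (\ref{stop}), this wedge also has at most $3n$ free points.
\end{proof}

Now suppose that an octant with more than $9n$ points has fewer than $n/2$ points of one color. Then every support inside the octant has a strict majority of the other color. So all the points given by Claim \ref{count} received the first color, and there are at least $n/2$ of them. This contradiction proves Theorem \ref{halfthm}, and with it Theorems \ref{dualthm} and \ref{mainthm}.\hfill$\Box$

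\section{Remarks and open problems}
For $k=2$ our proof gives $m(2)\le 10$, which is better than the $12$ of \cite{KP12} but does not reach the $9$ of \cite{KP15}.

For coloring points with respect to homothets of a triangle, the bound $O(k^{4.09})$ was obtained in \cite{KPself,KP15}. Changing one threshold in our algorithm improves this slightly.

\begin{claim}
For every triangle $T$, every finite planar set has a $k$-coloring in which each positive homothet of $T$ with at least $10k^4$ points contains all colors.
\end{claim}
\begin{proof}
Map the plane affinely onto the plane $x+y+z=0$ so that the homothets of $T$ become traces of octants. Now no point has an earlier point SW of it, so by the proof of Claim \ref{few} no tied point is ever SW of a free point. Allow (B) only for wedges with at most $n$ tied points. In the proof of Claim \ref{count}, the octant then has at most $n+2+2g\le 2n+1$ tied points. Taking $u$ to be the $(n+1)$-st of these from the left, if it exists, we again find at most $6n$ free points. So Theorem \ref{halfthm} holds for these sets with $8n+1$ in place of $9n$. Hence, if $m$ points suffice for $k$ colors, then $16m-6$ suffice for $2k$ colors. Thus $10\cdot 16^{\lceil\log_2k\rceil-1}<10k^4$ points suffice for any $k\ge 2$.
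\end{proof}

As far as we know, it is still open whether $m(k)=O(k)$; see \cite{survey} for a much more general form of this question. Our proof suggests an intermediate one.

\begin{problem}
For which constants $\gamma$ is it true that, for all large $r$, every finite set in $\R^3$ has a two-coloring in which each octant with at least $\gamma r$ points has at least $r$ points of each color?
\end{problem}

Any such $\gamma$ gives $m(k)=O(k^{\log_2\gamma})$. Clearly $\gamma\ge 2$ is necessary, and by Theorem \ref{halfthm} the value $\gamma=18$ is sufficient.

\end{document}
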